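\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{The weak maximizing property does not pass to sublattices of
$\ell_{4/3}\oplus_2\ell_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pair $(\ell_{4/3}\oplus_2\ell_4,\ell_2)$ has the weak
maximizing property, and that even the positive version of this property is
lost when the domain is replaced by an explicit closed sublattice. This gives
a short proof of a recent theorem of Costa, Miranda and Ribeiro, which
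answered a question of Dantas, Jung and Mart\'inez-Cervantes. A second short
construction recovers the additional feature of their example that all
operators from the ambient space into $\ell_2$ are compact. Both arguments
rest on Pitt's theorem and elementary inequalities, and both apply to real
and complex scalars.
\end{abstract}

\section{Introduction}

Let $E$ and $F$ be Banach spaces and let $T:E\to F$ be a bounded linear
operator. Unit vectors $x_n\in E$ form a {\it maximizing sequence} for $T$
when $\|Tx_n\|\to\|T\|$. Following Aron, Garc\'ia, Pellegrino and Teixeira
\cite{aron}, we say that $(E,F)$ has the {\it weak maximizing property} (WMP)
if all maximizing sequences of all non-norm-attaining operators from $E$ into
$F$ are weakly null. The first examples were the pairs $(\ell_p,\ell_q)$ with
$1<p<\infty$ and $1\le q<\infty$ \cite{pt}. For later work, see
\cite{djm,gmpz,glp}.

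Dantas, Jung and Mart\'inez-Cervantes observed that the WMP survives when the
domain is replaced by a quotient, and hence by a $1$-complemented subspace
\cite[Proposition 2.2]{djm}. They left the case of general subspaces open.

\medskip

\noindent{\bf Question 1} (\cite[Question 4.1]{djm}). Does the WMP of $(E,F)$
imply that of $(E_1,F)$ for each closed subspace $E_1$ of $E$?

\medskip

For Banach lattices, Luiz and Miranda \cite{lm} defined the {\it positive weak
maximizing property} (WMP$^+$) by imposing the same condition only on positive
operators and positive maximizing sequences. It is implied by the WMP, and it
leads to a second question.

\medskip

\noindent{\bf Question 2} (\cite{cmr}). For Banach lattices $E$ and $F$ with
$E$ reflexive, does the WMP$^+$ of $(E,F)$ imply that of $(E_1,F)$ for each
closed sublattice $E_1$ of $E$?

\medskip

Costa, Miranda and Ribeiro \cite{cmr} answered both questions in the negative.
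Their example starts from a space indexed by a tree and goes through a
construction of Argyros and Raikoftsalis \cite{ar}, the interpolation method
of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{dfjp}, a passage to the
dual and a lattice renorming. The first sentence of the following statement is
their main theorem. Our contribution is the example, which needs none of these
steps.

\medskip

\noindent{\bf Main Theorem.} {\it There is a separable reflexive Banach
lattice $X$ with a closed sublattice $X_1$ such that $(X,\ell_2)$ has the
{\rm WMP} and $(X_1,\ell_2)$ does not have the {\rm WMP}$^+$. One can take
$$X=\ell_{4/3}\oplus_2\ell_4,\qquad
X_1=\{(a,b)\in X:\ b_{j+1}=2^{1/4}a_j\ \text{ for all } j\in\N\}.$$}

The example of \cite{cmr} has the WMP for a stronger reason: all operators
from the ambient space into $\ell_2$ are compact. This refinement also has a
short proof, which is independent of our proof of the Main Theorem.

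\begin{theorem}\label{compact}
There is a separable reflexive Banach lattice $Z$ with a closed sublattice
$Z_1$ such that:

{\rm (1)} all bounded linear operators $Z\to\ell_2$ are compact, so that they
attain their norms and $(Z,\ell_2)$ has the {\rm WMP};

{\rm (2)} some positive operator $Z_1\to\ell_2$ fails to attain its norm,
although it has a positive maximizing sequence with a nonzero weak limit.
\end{theorem}

As in \cite{cmr}, complexification settles Question 1 over $\C$.

\begin{corollary}\label{complex}
For the canonical lattice complexifications, $(X_\C,\ell_2(\C))$ has the
{\rm WMP} and $((X_1)_\C,\ell_2(\C))$ does not. The same is true of $Z_\C$ and
$(Z_1)_\C$.
\end{corollary}

Several ingredients come from earlier work. To prove the WMP we compare the
effect of a weakly null perturbation in the domain and in the range, as in
\cite{pt} and \cite[Theorem 3.1]{glp}. To disprove it we combine a diagonal
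operator having entries $j/(j+1)$ with one extra coordinate, as in
\cite[Remark 3.2]{glp}; see also \cite[Theorem 2.1]{djm}. In
Theorem~\ref{compact} we keep from \cite{cmr} the plan of adding a
one-dimensional $\ell_\infty$-summand to a space whose operators into $\ell_2$
are compact. The diagonal of an $\ell_p$-sum of renormings of one space is the
device of \cite{dfjp}, and it is used in \cite{cmr} together with a gliding
hump argument. Here the whole sum serves as the ambient space and its diagonal
as the sublattice.

Sequence spaces carry the coordinatewise order, and $(e_n)$ denotes the unit
vector basis. Our references are \cite{lt} for sequence spaces and \cite{mn}
for Banach lattices.

\section{The examples and the proofs}

Scalars are real until the proof of Corollary~\ref{complex}. Apart from basic
facts on reflexivity and weak convergence, we use only the following case of
Pitt's theorem \cite[Proposition 2.c.3]{lt}: {\it every bounded linear
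operator $\ell_4\to\ell_2$ is compact}. In particular, such an operator sends
weakly null sequences to norm null sequences. Throughout, we write
$$d_j=\frac{j}{j+1},\qquad Da=(d_ja_j)_{j=1}^\infty .$$
The operator $D$ is positive on $\ell_2$, and $\|Da\|_2<\|a\|_2$ for every
nonzero $a\in\ell_2$.

The idea behind the Main Theorem is as follows. By Pitt's theorem, an operator
$X\to\ell_2$ does not detect weakly null sequences in the summand $\ell_4$,
and the other summand behaves well because $4/3<2$. On $X_1$ the two summands
are tied together. H\"older's inequality
$\|a\|_2^2\le\|a\|_{4/3}\|a\|_4$ then lets an operator into $\ell_2$ make use
of both norms.

\subsection{The ambient space $X$}

Let $X=\ell_{4/3}\oplus_2\ell_4$, so that
$\|(a,b)\|^2=\|a\|_{4/3}^2+\|b\|_4^2$. This is a separable reflexive Banach
lattice.

\begin{proposition}\label{wmp}
The pair $(X,\ell_2)$ has the {\rm WMP}.
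\end{proposition}

\begin{proof}
Put $p=4/3$. Let $S:X\to\ell_2$ have norm one, and let $(x_n)$ be a maximizing
sequence for $S$ that is not weakly null. By reflexivity, after passing to a
subsequence we may write
$$x_n=x+(u_n,v_n),\qquad x=(a,b)\ne0,$$
where $(u_n)$ and $(v_n)$ are weakly null and $\|u_n\|_p\to\alpha$ for some
$\alpha\ge 0$. Then
$$\lim_n\|a+u_n\|_p=\bigl(\|a\|_p^p+\alpha^p\bigr)^{1/p}.$$
Indeed, this is clear for finitely supported $a$, because $u_n\to0$
coordinatewise, and the general case follows by approximation. Since $p<2$,
the limit is at least $(\|a\|_p^2+\alpha^2)^{1/2}$. Also
$\liminf_n\|b+v_n\|_4\ge\|b\|_4$. As $\|x_n\|=1$, we obtain
\begin{equation}\label{domain}
\|x\|^2+\alpha^2\le1 .
\end{equation}

By Pitt's theorem, $\|S(0,v_n)\|_2\to0$. The sequence $S(u_n,0)$ is weakly
null, so its inner product with $Sx$ tends to zero, and
$\|S(u_n,0)\|_2\le\|u_n\|_p$. Hence
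\begin{equation}\label{range}
1=\lim_n\|Sx_n\|_2^2=\lim_n\|Sx+S(u_n,0)\|_2^2\le\|Sx\|_2^2+\alpha^2 .
\end{equation}
Together, \eqref{domain} and \eqref{range} give $\|Sx\|_2\ge\|x\|$. Thus $S$
attains its norm at $x/\|x\|$.
\end{proof}

\subsection{The proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{wmp}, only the assertions about $X_1$ remain. The
equations $b_{j+1}=2^{1/4}a_j$ are preserved by linear combinations, limits
and moduli, so $X_1$ is a closed sublattice of $X$. Its elements are the
vectors
$$J(t,a)=\bigl(a,\ 2^{1/4}(t,a_1,a_2,\ldots)\bigr),
\qquad t\in\R,\ a\in\ell_{4/3}.$$
By the Cauchy--Schwarz inequality in $\R^2$, followed by
$\|a\|_{4/3}^2+\|a\|_4^2\ge2\|a\|_{4/3}\|a\|_4\ge2\|a\|_2^2$, we have
\begin{align}
\|J(t,a)\|^2&=\|a\|_{4/3}^2+\sqrt2\,\bigl(|t|^4+\|a\|_4^4\bigr)^{1/2}
\label{norm}\\
&\ge\|a\|_{4/3}^2+|t|^2+\|a\|_4^2\ \ge\ |t|^2+2\|a\|_2^2 .\label{key}
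\end{align}
Define a positive operator $T:X_1\to\R\oplus_2\ell_2=\ell_2$ by
$$T\bigl(J(t,a)\bigr)=\bigl(t,\sqrt2\,Da\bigr).$$
Then $\|Tx\|_2<\|x\|$ for every nonzero $x=J(t,a)$. If $a\ne0$, this follows
from \eqref{key} and $\|Da\|_2<\|a\|_2$. If $a=0$, it reads
$|t|<2^{1/4}|t|$.

Now let $x_n=J(1,e_n)/\sqrt3$. These vectors are positive, they have norm one
by \eqref{norm}, and
$$\|Tx_n\|_2^2=\frac{1+2d_n^2}{3}\longrightarrow1 .$$
So $\|T\|=1$, this norm is not attained, and $(x_n)$ is a positive maximizing
sequence. It converges weakly to $J(1,0)/\sqrt3\ne0$. Therefore $(X_1,\ell_2)$
does not have the WMP$^+$.
\end{proof}

\begin{remark}
The map $(a,b)\mapsto J(2^{-1/4}b_1,a)$ is a bounded positive projection from
$X$ onto $X_1$. The WMP passes to ranges of contractive projections on the
domain \cite[Proposition 2.2]{djm}, and the WMP$^+$ passes to sublattices that
are ranges of positive contractive projections \cite[Proposition 3.3(b)]{lm}.
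Our example shows that contractivity cannot be omitted from either statement.
\end{remark}

\subsection{An example in which all operators are compact}

For $a\in\ell_4$, let $a_1^*\ge a_2^*\ge\cdots$ be the non-increasing
rearrangement of $(|a_j|)$. For $k\in\N$, set
$$s_k(a)=\max_{|A|=k}\sum_{j\in A}|a_j|=a_1^*+\cdots+a_k^*,
\qquad \|a\|_{(k)}=\max\{\|a\|_4,\,s_k(a)\}.$$
Each $\|\cdot\|_{(k)}$ is a lattice norm on $\ell_4$ with
$\|a\|_4\le\|a\|_{(k)}\le k\|a\|_4$. Put $\lambda_k=1/(k(k+1))$, so that
$\sum_{k\ge j}\lambda_k=1/j$. Let $Y$ be the space of all sequences $y=(y_k)$
of elements of $\ell_4$ such that
$$\|y\|_Y=\Bigl(\sum_{k=1}^\infty\lambda_k\|y_k\|_{(k)}^4\Bigr)^{1/4}<\infty .$$
Being an $\ell_4$-sum of lattice renormings of $\ell_4$, the space $Y$ is a
separable reflexive Banach lattice. We write $\Delta a=(a,a,\ldots)$.

\begin{lemma}\label{lemmaY}
{\rm (1)} All bounded linear operators $Y\to\ell_2$ are compact.

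{\rm (2)} If $\Delta a\in Y$, then $\|a\|_2\le\|\Delta a\|_Y$. Moreover,
$\|\Delta e_n\|_Y=1$ for all $n$.
\end{lemma}

\begin{proof}
(1) Let $S:Y\to\ell_2$ be bounded, and let $P_m$ be the projection onto the
first $m$ summands, with $P_0=0$. For $m\ge1$, the space $P_mY$ is isomorphic
to $\ell_4$, so $SP_m$ is compact by Pitt's theorem. If $S$ were not compact,
there would be $\delta>0$ with $\|S(I-P_m)\|>\delta$ for all $m\ge0$. Since
$P_my\to y$ for each $y\in Y$, we could then choose integers
$0=m_0<m_1<\cdots$ and unit vectors $w_n\in(P_{m_n}-P_{m_{n-1}})Y$ with
$\|Sw_n\|_2>\delta$. These vectors lie in disjoint sets of summands, so
$e_n\mapsto w_n$ defines an isometry from $\ell_4$ into $Y$. Pitt's theorem
now gives $\|Sw_n\|_2\to0$, a contradiction.

(2) For every $k$,
$$s_k(a)^2\ge\sum_{j\le k}a_j^*\,(a_1^*+\cdots+a_j^*)
\ge\sum_{j\le k}j\,(a_j^*)^2 .$$
Multiply by $\lambda_k$ and sum over $k$. Using
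$\sum_{k\ge j}\lambda_k=1/j$, and then the Cauchy--Schwarz inequality with
$\sum_k\lambda_k=1$, we get
$$\|a\|_2^2=\sum_{j}j\,(a_j^*)^2\sum_{k\ge j}\lambda_k
\le\sum_k\lambda_k\,s_k(a)^2
\le\Bigl(\sum_k\lambda_k\,s_k(a)^4\Bigr)^{1/2}\le\|\Delta a\|_Y^2 .$$
The last assertion holds because $\|e_n\|_{(k)}=1$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Take
$$Z=Y\oplus_\infty\R,\qquad
Z_1=\{(y,t)\in Z:\ y_1=y_2=\cdots\}.$$
Then $Z$ is a separable reflexive Banach lattice and $Z_1$ is a closed
sublattice. Since $Y$ has codimension one in $Z$, Lemma~\ref{lemmaY}(1) shows
that every bounded linear operator $Z\to\ell_2$ is compact. Compact operators
on a reflexive space attain their norms, so (1) holds.

Define a positive operator $R:Z_1\to\ell_2$ by $R(\Delta a,t)=Da$. For
$z=(\Delta a,t)$ with $a\ne0$, Lemma~\ref{lemmaY}(2) gives
$\|Rz\|_2<\|a\|_2\le\|z\|$, while $Rz=0$ if $a=0$. The vectors
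$z_n=(\Delta e_n,1)$ are positive and have norm one, and
$\|Rz_n\|_2=d_n\to1$. Hence $\|R\|=1$, this norm is not attained, and $(z_n)$
is a positive maximizing sequence. Finally, $(\Delta e_n)$ is bounded in the
reflexive space $Y$ and each of its scalar coordinates tends to zero, so it is
weakly null. Thus $z_n\to(0,1)$ weakly, which proves (2).
\end{proof}

It remains to change the scalar field.

\begin{proof}[Proof of Corollary~\ref{complex}]
The canonical complexification of a Banach lattice $E$ is $E+iE$ with the norm
$\|z\|=\|\,|z|\,\|$ \cite[Section 2.2]{mn}. In the four lattices above, the
modulus is computed coordinatewise. Their complexifications are therefore the
spaces of complex sequences given by the same norms and the same equations.
Pitt's theorem holds over $\C$, since complex $\ell_r$ is real-linearly
isomorphic to real $\ell_r$. The proofs of Proposition~\ref{wmp} and
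Lemma~\ref{lemmaY}, and the estimates for $T$ and $R$, are thus valid without
change for complex scalars. They show that $(X_\C,\ell_2(\C))$ and
$(Z_\C,\ell_2(\C))$ have the WMP. They also show that the complex versions of
$T$ and $R$ do not attain their norms and have the non-weakly null maximizing
sequences $(x_n)$ and $(z_n)$, respectively.
\end{proof}

\end{document}
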